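\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Singular continuous spectrum for a class of Schr\"odinger operators with polynomial fields and potential unbounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct semibounded magnetic Schr\"odinger operators in $\R^3$ whose potentials are polynomials with integer coefficients, whose singular continuous spectrum is $[0,\infty)$, and which have no absolutely continuous spectrum. They belong to a family depending polynomially on a coupling constant $\nu\ge1$. The continuous spectrum is absolutely continuous for almost every $\nu$ and singular for generic $\nu$. For even integers $\nu$ it is singular exactly when $n^2-\nu m^2=-1$ is solvable in integers. With real coefficients, every Hausdorff dimension in $(0,1)$ occurs. None of this is possible if the polynomial potential is bounded from below.
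\end{abstract}

\section{Introduction}\label{s:intro}

Singular continuous spectrum is usually produced by coefficients with infinitely many features, such as the sparse barriers of Pearson \cite{Pe78} or almost periodic oscillations \cite{AS82}. Operators
\begin{equation}\label{operator}
H=(-i\nabla-A)^2+V\qquad\text{with polynomial $A$ and $V$}
\end{equation}
seem to lie at the opposite extreme. If $V$ is bounded from below they are indeed simple. The spectrum is then discrete unless the fields are invariant along some direction \cite{HM88,BL06}, even when the phase space volume is infinite, as in Simon's example $x^2y^2$ \cite{Si83}.

Exner and Barseghyan \cite{EB12} showed that the picture is richer if the potential tends to $-\infty$ along a narrowing channel. In their model $|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$ the negative term competes with the transverse zero-point energy. The spectrum is discrete below a critical coupling, while the essential spectrum is a half-line at that coupling and the whole line above it \cite{BEKT16}. Similar transitions occur in the regular and magnetic versions of Smilansky's model \cite{BE14,BE17}. In the original version the essential spectrum is absolutely continuous \cite{NS06}, and the same is expected for the models with regular channels \cite[Sec.~6]{Ex20}. This leads to a general question: once potentials unbounded from below are admitted, which spectral types can fields as regular as polynomials produce?

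We show that absolute continuity can fail completely, already in three dimensions. Our main result, Theorem~\ref{th:main}, gives a family of semibounded operators (\ref{operator}) with $A_1,A_2,A_3,V\in\mathbb{Z}[x_1,x_2,y,\nu]$ and with essential spectrum $[0,\infty)$ for all $\nu\ge1$. Their eigenvalues can accumulate only at zero and infinity. The continuous spectrum is absolutely continuous for almost all $\nu$, and singular for a dense $G_\delta$ set of $\nu$ containing $\nu=2$. Theorem~\ref{th:dim} shows that, with real coefficients, the continuous spectral measures can have any exact Hausdorff dimension in $(0,1)$. To our knowledge no essentially self-adjoint operator (\ref{operator}) with singular continuous spectrum was known, in any dimension. The results do not concern the particular planar models of \cite{Ex20}; they rule out a general theorem for polynomial fields.

The construction starts from the critical balance of \cite{EB12}. A magnetic field growing along the $y$ axis supplies a zero-point energy, which the potential cancels. What remains is the lowest Landau level, on which polynomial potentials act as arbitrary polynomials in a creation and an annihilation operator \cite{Ba61}. There we place two displaced oscillators with frequency ratio $\sqrt\nu$. We couple them so that a particle moving along the axis is scattered appreciably only where both are in resonance. These places correspond to exact or approximate solutions of a Pell equation, and are therefore sparse.

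Several ingredients have precedents. Dense point spectrum caused by a smooth magnetic field was found by Miller and Simon \cite{MS80}. Diophantine equations were encoded in polynomial Hamiltonians, of high order in the momenta, by Kieu \cite{Ki03}; see also \cite{CJMM24}. Our effective one-dimensional operators resemble the sparse models of \cite{Pe78,SS96,BF09}, and the relation between barrier size and dimension is the one found by Jitomirskaya and Last \cite{JL99}. What is new is their realization by polynomial fields.

The operators are defined in Sec.~\ref{s:model} and compared with one-dimensional ones in Sec.~\ref{s:estimates}. The two theorems are proved in Secs.~\ref{s:transition} and \ref{s:dimension}. The closing section shows that the potential has to be unbounded from below.

\section{The operators and their escape channel}\label{s:model}

Points of $\R^3$ are written as $(x,y)$ with $x=(x_1,x_2)$, and we put
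$$
t:=1+y^2,\qquad \theta:=2t^2 .
$$
A prime on a function means the derivative in $y$ at fixed $x$. Scalar products are linear in the second argument. Constants $C$ may depend on all parameters of the operator.

\subsection{Definition of the fields}

On $L^2(\C)$ let $a=\partial_z+\frac12\bar z$ and $b=\partial_{\bar z}+\frac12z$. These are two independent annihilation operators, and
\begin{equation}\label{ladder}
z=a^*+b,\qquad \bar z=a+b^*,\qquad z\partial_z+\bar z\partial_{\bar z}+1=ab-a^*b^* .
\end{equation}
The Landau Hamiltonian with vector potential $(-\operatorname{Im}z,\operatorname{Re}z)$ equals $4b^*b+2$. Its lowest eigenspace $\F=\ker b$ contains the vacuum $\Omega=\pi^{-1/2}\e^{-|z|^2/2}$. The projection $P$ onto $\F$ has a kernel of modulus $\pi^{-1}\e^{-|z-z_1|^2/2}$, so it is bounded on every polynomially weighted $L^2$ space. Any polynomial in $a,a^*$ can be ordered as $\hat U=\sum c_{jk}a^ja^{*k}$. Its \emph{symbol} $U=\sum c_{jk}\bar z^jz^k$ satisfies $PU\psi=\hat U\psi$ for Schwartz functions $\psi\in\F$.

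For $\nu\ge1$ consider on $\F$ the oscillators
$$
Q_\nu=\tfrac12(a+a^*)^2-\tfrac\nu2(a-a^*)^2,\qquad \tilde Q_\nu=Q_\nu-2t(a+a^*).
$$
Their eigenvalues are $\sqrt\nu\,m$ and $\sqrt\nu\,m-\theta$, respectively, with $m=1,3,5,\dots$ The ground state of $Q_\nu$ is denoted by $\Omega_\nu$, so that $\Omega_1=\Omega$. We shall use two sets of parameters,
$$
\text{(I)}\quad(p,\mu,\iota,\beta)=(2,1,0,10^{-4}),\qquad\qquad \text{(II)}\quad(p,\mu,\iota,\beta)=(8,4,1,1).
$$
For either of them define
\begin{gather*}
L=1+\theta^{2p+8}\tilde Q_1^2,\qquad L_\nu=1+\theta^{2p}\big(\tilde Q_\nu-\tfrac12\theta^{-\mu}\big)^2,\qquad R_\nu=1+\theta^{p+8}(Q_\nu^2-\nu),\\
D=L\,R_1R_\nu\,L_\nu\,R_\nu R_1,\qquad \rho=\beta\,\theta^{p+5+\iota}\,\theta' .
\end{gather*}
Let $\Gamma=t^\ell$, where $\ell$ is a large integer, and put
$$
Z=\Gamma^2Da-\rho,\qquad \hat U=\Gamma^2Z^*Z+\Gamma^4a^*a-\tfrac52\Gamma\Gamma'(a+a^*).
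$$
The symbol $U(z,y)$ of $\hat U$ is a real polynomial. Its degree $M$ in $z,\bar z$ does not depend on $\ell$ or $\nu$. Our operator is (\ref{operator}) with
\begin{equation}\label{fields}
\begin{gathered}
A=(-\Gamma^{14}x_2,\ \Gamma^{14}x_1,\ -\Gamma^9x_2),\\
V=-2\Gamma^{14}+U(z,y)-A_3^2+\Gamma^{-1}|z|^{2M},\qquad z:=\Gamma^7(x_1+ix_2).
\end{gathered}
\end{equation}
These are polynomials in $x_1,x_2,y,\nu$ with rational coefficients. The first term of $V$ cancels the magnetic zero-point energy.

We identify $L^2(\R^2_x)$ with $L^2(\C)$ through the unitary dilation given by (\ref{fields}). With $\nabla_y=\partial_y-iA_3$ we then have
\begin{equation}\label{split}
H=-\nabla_y^2+T_y,\qquad T_y=4\Gamma^{14}b^*b+U-A_3^2+\Gamma^{-1}|z|^{2M},\qquad iA_3=\tfrac12\Gamma^2(\bar z-z).
\end{equation}

\subsection{The effective operator}

The motion along the channel will be governed by
$$
u=\rho D^{-1}\Omega,\qquad w=\langle\Omega,u\rangle,\qquad v=\|u\|^2-w^2+(7\Gamma'/\Gamma)^2 .
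$$
The function $w$ is real, odd and independent of $\ell$, while $v$ is even and nonnegative. On $L^2(\R)$ let
$$
h=-\frac{\D^2}{\D y^2}+q,\qquad q=w'+w^2+v,\qquad \langle f,hf\rangle=\int_\R\big(|f'-wf|^2+v|f|^2\big)\,\D y,
$$
and write $\|f\|_h^2=\langle f,(h+1)f\rangle$. Here and below $n$ and $m$ run through the odd positive integers. Put
$$
\delta_n=\min_m\big|\sqrt\nu\,m-n-\tfrac12n^{-\mu}\big|,\qquad c_\nu=\frac{2\sqrt\nu}{1+\sqrt\nu}\in[1,2).
$$

\begin{proposition}\label{p:teeth}
Every Schwartz seminorm of every $y$-derivative of $u$, regarded as a function of $z$, is bounded by $C$ times a power of $t$ which is independent of $\nu$. In particular, $|w|+|q|+|q'|\le Ct^\kappa$ with $\kappa$ independent of $\nu$ and $\ell$. Moreover $v\le C/t$, and for $y>0$ we have $w=\tilde w+\sum_nw_n$, where $\tilde w\in L^1$, the function $w_n\ge0$ is supported in $\{|\theta-n|\le n^{-p-1}\}$, and
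\begin{equation}\label{mass}
\int w_n\,\D y=(c_\nu+o(1))\,\frac{\beta\,n^\iota}{1+n^{2p}\delta_n^2}\qquad\text{as}\quad n\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Each factor of $D$ is a function, not smaller than one, of an oscillator $Q$ obtained from $a^*a$ by a fixed dilation and a translation of size at most $2t$. The graph norms of $Q^k$ and $(a^*a)^k$ are equivalent up to a power of $t$. Hence $D^{-1}$ is polynomially bounded in each of these norms. Together with $\partial_yD^{-1}=-D^{-1}(\partial_yD)D^{-1}$ this gives the first claim.

The operator $R_\nu^{-1}$ differs from the projection onto $\Omega_\nu$ by $O(\theta^{-p-8})$, and $|\rho|\le C\theta^{p+7}$. Consequently
$$
u=\rho\,|\langle\Omega,\Omega_\nu\rangle|^2S_1S_2\,\Omega+O(\theta^{-1}),\qquad S_1=\langle\Omega,L^{-1}\Omega\rangle,\quad S_2=\langle\Omega_\nu,L_\nu^{-1}\Omega_\nu\rangle,
$$
which yields $v\le C/t$. A Gaussian integral gives $|\langle\Omega,\Omega_\nu\rangle|^2=2\nu^{1/4}/(1+\sqrt\nu)$.

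The vector $\Omega_\nu$ is a coherent state for $\tilde Q_\nu$. Its weight $\pi_\nu(m)$ at the eigenvalue $\sqrt\nu\,m-\theta$ is the Poisson probability of $(m-1)/2$ with mean $t^2/\sqrt\nu$. By Stirling's formula, $\pi_\nu(m)\le C\theta^{-1/2}$ for all $m$, and $\pi_\nu(m)=(1+o(1))\nu^{1/4}(\pi\theta)^{-1/2}$ when $\sqrt\nu\,m-\theta$ stays bounded. We have
$$
S_1=\sum_n\frac{\pi_1(n)}{1+\theta^{2p+8}(n-\theta)^2},\qquad S_2=\sum_m\frac{\pi_\nu(m)}{1+\theta^{2p}(\sqrt\nu\,m-\theta-\frac12\theta^{-\mu})^2},
$$
and $\rho\,\D y=\beta\theta^{p+5+\iota}\D\theta$.

Define $w_n$ by keeping in $\rho|\langle\Omega,\Omega_\nu\rangle|^2S_1S_2$ the term $n$ of $S_1$ and a term $m$ of $S_2$ realizing $\delta_n$, and by restricting to $|\theta-n|\le n^{-p-1}$. On this interval the second denominator equals $(1+o(1))(1+n^{2p}\delta_n^2)$, and the reciprocal of the first has the integral $(1+o(1))\pi n^{-p-4}$ in $\theta$. This proves (\ref{mass}).

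It remains to integrate the discarded parts over $|\theta-n|\le1$. The tail of the term $n$ contributes $O(n^{\iota-3})$, the other terms of $S_1$ contribute $O(n^{\iota-p-4})$, and the other terms of $S_2$ contribute $O(n^{\iota-2p})$. All these are summable.
\end{proof}

\subsection{Reduction to the channel}

Let $\chi=a^*(a^*a+1)^{-1}u$, so that $a\chi=u$ and $\chi\perp\Omega$. The transverse state of the channel is
$$
\phi=\phi_y=\frac{\Omega+\Gamma^{-2}\chi}{\|\Omega+\Gamma^{-2}\chi\|}\in\F .
$$

\begin{proposition}\label{p:channel}
Given $K$, the following holds for all $\nu\ge1$ if $\ell\ge\ell_0(K)$. For $f\in C_0^\infty(\R)$,
\begin{equation}\label{intertwine}
H(f\phi)=(hf+v_1f)\phi+f\xi_0+f'\xi_1,
\end{equation}
where $v_1$ is real, $|v_1|\le Ct^{-K}$, and the vectors $\xi_0(y),\xi_1(y)\perp\phi_y$ depend smoothly on $y$. There is a $C_0$ such that for all $y$ and all Schwartz functions $r\perp\phi_y$ on $\R^2$,
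\begin{equation}\label{gap}
\mathfrak n_y[r]:=\langle r,(T_y+C_0)r\rangle\ge\int_{\R^2}(t+|x|^2)|r|^2\,\D x,\qquad |\langle\xi_j,r\rangle|\le Ct^{-K}\mathfrak n_y[r]^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
For bounded $y$ the estimates are obvious, since there $V\ge|x|^2-C$. We may thus suppose that $|y|$ is large. We write $O^*(\Gamma^j)$ for a quantity bounded by $Ct^k\Gamma^j$ with $k$ independent of $\ell$ and $\nu$. It suffices to obtain $O^*(\Gamma^{-1})$ in place of $Ct^{-K}$.

\emph{The diagonal term.} The conjugation $\psi(z)\mapsto\overline{\psi(\bar z)}$ fixes $\phi$ and commutes with $\nabla_y$. Hence $\langle\phi,\nabla_y\phi\rangle$ is real, and it vanishes because $\|\phi\|=1$. Therefore (\ref{intertwine}) holds with $\xi_1=-2\nabla_y\phi$, with $\xi_0$ the component of $H\phi$ orthogonal to $\phi$, and with
\begin{equation}\label{diag}
q+v_1=\|\nabla_y\phi\|^2+\langle\phi,T_y\phi\rangle=\|\phi'\|^2+\Gamma^2\langle\phi,(\bar z-z)\phi'\rangle+\langle\phi,\hat U\phi\rangle+O^*(\Gamma^{-1}).
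\end{equation}
Let a dot denote the derivative in $y$ at fixed $z$. By (\ref{ladder}), $\phi'=\dot\phi-7(\Gamma'/\Gamma)a^*b^*\phi$. Thus $\|\phi'\|^2=(7\Gamma'/\Gamma)^2+O^*(\Gamma^{-2})$, and
\begin{align*}
\langle\phi,(\bar z-z)\phi'\rangle&=\langle\phi,(a-a^*)\dot\phi\rangle+7(\Gamma'/\Gamma)\langle a\phi,\phi\rangle\\
&=(\Gamma^{-2}w)'+7\Gamma'\Gamma^{-3}w+O^*(\Gamma^{-4}).
\end{align*}
The second term on the right of (\ref{diag}) is therefore $w'+5(\Gamma'/\Gamma)w+O^*(\Gamma^{-2})$. Next, $Z(\Omega+\Gamma^{-2}\chi)=-\rho\Gamma^{-2}\chi$, so that $Z\phi=O^*(\Gamma^{-2})$ and
$$
\langle\phi,\hat U\phi\rangle=\|u\|^2-5(\Gamma'/\Gamma)w+O^*(\Gamma^{-2}).
$$
Adding up, we find $v_1=O^*(\Gamma^{-1})$.

\emph{The lower bound.} Write $r=r_0+r_1$ with $r_0=Pr$. Since $r_0\perp\phi$ and $\phi-\Omega=O^*(\Gamma^{-2})$, we have $\|r_0\|\le2\|ar_0\|$. Since $\|D\psi\|\ge\|\psi\|$, it follows that
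\begin{equation}\label{Zlower}
\|Zr_0\|\ge\tfrac12\Gamma^2\|ar_0\|\ge\tfrac14\Gamma^2\|r_0\| .
\end{equation}
The expectations in $r_0$ of $A_3^2$ and of the last term of $\hat U$ are at most $C\Gamma^4\|ar_0\|^2$ in modulus. For $W=U-A_3^2$ this gives $\langle r_0,Wr_0\rangle\ge\frac12\Gamma^2\|Zr_0\|^2$. Furthermore, $|W|\le O^*(\Gamma^6)(1+|z|^M)$, so the weighted boundedness of $P$ yields
\begin{align*}
|\langle r,Wr\rangle-\langle r_0,Wr_0\rangle|&\le\|r_1\|\,(\|Wr\|+\|Wr_0\|)\\
&\le\Gamma^{14}\|r_1\|^2+O^*(\Gamma^{-2})\|(1+|z|^M)r\|^2 .
\end{align*}
Using $\|br\|\ge\|r_1\|$ in (\ref{split}), we conclude that for large $\ell$
$$
\langle r,(T_y+1)r\rangle\ge\tfrac12\Gamma^2\|Zr_0\|^2+3\Gamma^{14}\|r_1\|^2+\tfrac12\Gamma^{-1}\big\||z|^Mr\big\|^2 .
$$
This proves the first inequality in (\ref{gap}). With (\ref{Zlower}) it also shows that if $\mathfrak n_y[r]=1$, then
$$
\|Zr_0\|\le C\Gamma^{-1},\qquad\|r\|\le C\Gamma^{-3},\qquad\|r_1\|\le\Gamma^{-7}.
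$$

\emph{The off-diagonal terms.} By these bounds, any vector of norm $O^*(\Gamma^2)$ has the scalar product $O^*(\Gamma^{-1})$ with $r$. This applies to $\xi_1$, and to all terms except $U\phi$ in
$$
H\phi=-\phi''+2iA_3\phi'+iA_3'\phi+\Gamma^{-1}|z|^{2M}\phi+U\phi .
$$
It also applies to $(\hat U-\Gamma^2Z^*Z)\phi$. The remaining contributions are $\langle r_1,U\phi\rangle$ and $\Gamma^2\langle Zr_0,Z\phi\rangle$. Both are $O^*(\Gamma^{-1})$, because $U\phi=O^*(\Gamma^6)$ and $Z\phi=O^*(\Gamma^{-2})$.
\end{proof}

\section{Spectral estimates}\label{s:estimates}
\setcounter{equation}{0}

Put
$$
I(y)=\int_0^{|y|}|w|,\qquad Y(s)=\int_0^s\e^{-2I(y)}\,\D y .
$$
In this section we assume, enlarging $\kappa$ if necessary, that
\begin{equation}\label{standing}
\e^{I}\le Ct^\kappa,\qquad Y(\infty)=\infty,\qquad K\ge2\kappa+3,\qquad \ell\ge\ell_0(K).
\end{equation}
There is no circularity here, since $w$ does not depend on $\ell$.

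Let $J:L^2(\R)\to L^2(\R^3)$ be the isometry $Jf=f\phi$. We decompose $\Psi=Jf+r$ with $J^*r=0$, and put
$$
\|r\|_*^2=\int_\R\big(\|\nabla_yr\|^2+\mathfrak n_y[r]\big)\,\D y,\qquad \gamma_j(y)=\langle\xi_j(y),r(\cdot,y)\rangle .
$$
By (\ref{gap}) and Rellich's theorem, sets bounded in $\|\cdot\|_*$ are precompact in $L^2$, and $\|t^K\gamma_j\|\le C\|r\|_*$. Hence the maps $r\mapsto t^{K-1}\gamma_j$ are compact, and for any $\delta>0$
\begin{equation}\label{small}
\|t^{K-1}\gamma_j\|\le\delta\|r\|_*+C_\delta\|r\| .
\end{equation}
The spectral projections of $H$ are denoted by $\mathsf E_H(\cdot)$, and $\mathsf m_\Phi$ is the spectral measure of a vector $\Phi$.

\subsection{Essential and absolutely continuous spectrum}

\begin{proposition}\label{p:ess}
$H$ is bounded from below and essentially self-adjoint on $C_0^\infty(\R^3)$, and $\sigma_{\rm ess}(H)=[0,\infty)$. If $\sigma_{\rm ac}(h)=\emptyset$, then $\sigma_{\rm ac}(H)=\emptyset$.
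\end{proposition}

\begin{proof}
For Schwartz functions with compact support in $y$, (\ref{intertwine}) gives
$$
\langle\Psi,H\Psi\rangle=\langle f,hf\rangle+\|r\|_*^2-C_0\|r\|^2+\int\Big(v_1|f|^2+2\operatorname{Re}(f\bar\gamma_0+f'\bar\gamma_1)\Big)\D y .
$$
Since $\|t^{-\kappa}f'\|\le C\|f\|_h$, the integral is a compact form with respect to $\|f\|_h^2+\|r\|_*^2$. So $H$ is bounded from below, and its form norm is equivalent to $(\|f\|_h^2+\|r\|_*^2)^{1/2}$. A semibounded magnetic Schr\"odinger operator with smooth coefficients is essentially self-adjoint on $C_0^\infty$ \cite{Sh01}. By Weyl's theorem, $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(h)\subset[0,\infty)$.

As $I(y)=O(\ln y)$, there are intervals of length tending to infinity on which $\int(|w|+v)\to0$. The functions $\exp(iky+\int w)$, cut off smoothly to these intervals, form a Weyl sequence for $h$ at $k^2$ in the form sense. Thus $\sigma_{\rm ess}(H)=[0,\infty)$.

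Let $\Delta,\Delta_1$ be bounded intervals and $J_1=\mathsf E_H(\Delta)J\mathsf E_h(\Delta_1)$. For $f\in\operatorname{Ran}\mathsf E_h(\Delta_1)$, the identity $f''=qf-hf$ and its derivative give $\|t^{-2\kappa}f^{(j)}\|\le C\|f\|$ for $j\le3$. Hence $t^{-K}\mathsf E_h(\Delta_1)$ and $t^{-K}\partial_y\mathsf E_h(\Delta_1)$ map boundedly into the domain of $-\partial_y^2+y^4$, and so they are of trace class. By (\ref{intertwine}) and (\ref{gap}), $HJ_1-J_1h$ is of trace class too.

Take $\Psi\in\operatorname{Ran}\mathsf E_H(\Delta)$ in the absolutely continuous subspace. By Pearson's theorem \cite[Thm.~XI.7]{RS79}, $\e^{i\tau h}J_1^*\e^{-i\tau H}\Psi$ converges as $\tau\to\infty$. The limit is an absolutely continuous vector for $h$, hence it is zero if $\sigma_{\rm ac}(h)=\emptyset$. The operator $(1-JJ^*)\mathsf E_H(\Delta)$ is compact, so $(1-JJ^*)\e^{-i\tau H}\Psi\to0$. Finally, $\mathsf E_h(\R\setminus\Delta_1)J^*\mathsf E_H(\Delta)$ tends to zero in norm as $\Delta_1\uparrow\R$, by the equivalence of the form norms. Thus $\Psi=0$.
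\end{proof}

\subsection{Eigenvalues and spectral measures}

Let $E=k^2$ range over a compact interval $\Delta\subset(0,\infty)$, let $0\le\eps\le1$, and suppose that
\begin{equation}\label{eq}
(H-E-i\eps)\Psi=\Phi,\qquad \Phi\in C_0^\infty(\R^3)\ \text{fixed},\quad \Psi=Jf+r\in\operatorname{Dom}H .
\end{equation}
Pairing with $\operatorname{Ran}J$ gives $(h-E-i\eps)f=J^*\Phi-v_1f-\gamma_0+\gamma_1'$. Define $g$ by $kg=f'-wf+\gamma_1$ and set $F=(f,g)$. Then
\begin{equation}\label{system}
f'=wf+kg+G_1,\qquad g'=-wg-kf+k^{-1}(v-i\eps)f+G_2,
\end{equation}
with $G_1=-\gamma_1$ and $kG_2=w\gamma_1+\gamma_0+v_1f-J^*\Phi$. Put
$$
\M=\|\Phi\|+\|r\|+\|t^{-\kappa-1}F\|,\qquad \B=\|\Phi\|+\|\Psi\| .
$$
The equivalence of the form norms gives $\|F\|+\M\le C\B$. Pairing (\ref{eq}) with $r$ and using (\ref{small}), we get $\|r\|_*\le C\M$. Hence $G=(G_1,G_2)$ satisfies
\begin{equation}\label{G}
\|t^{K-\kappa-1}G\|\le C\M .
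\end{equation}
The terms with $k$ in (\ref{system}) generate a rotation. Therefore
\begin{equation}\label{gronwall}
\big||F|'\big|\le\big(|w|+k^{-1}(v+\eps)\big)|F|+|G| ,
\end{equation}
and Gronwall's inequality yields, for $0\le y\le s\le1/\eps$,
\begin{equation}\label{two}
|F(y)|\le C\e^{I(s)}|F(s)|+\frac{C\M}{1+y^2},\qquad |F(s)|\le C\M\,\e^{I(s)} .
\end{equation}
The same holds on the negative half-line.

\begin{proposition}\label{p:measure}
The positive eigenvalues of $H$ have finite multiplicity and do not accumulate in $(0,\infty)$. If $E>0$ is not an eigenvalue and $\Phi\in C_0^\infty(\R^3)$, then
\begin{equation}\label{measure}
\limsup_{\eps\to0}\,Y(1/\eps)\,\mathsf m_\Phi([E-\eps,E+\eps])<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi$ be a normalized eigenfunction with eigenvalue in $\Delta$, so that $\eps=0$, $\Phi=0$ and $\M\le C$. Since $F\in L^2$ and $Y(\infty)=\infty$, we have $\liminf_{s\to\infty}\e^{I(s)}|F(s)|=0$. Then (\ref{two}) gives $|F|\le C/t$. Together with the bound on the form norm, this shows that all such eigenfunctions lie in one compact set. Their span is therefore finite-dimensional.

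Now let $\Phi\ne0$ and $\eps>0$. We have
$$
\eps\|\Psi\|^2\le|\langle\Phi,\Psi\rangle|\le C\M,\qquad \mathsf m_\Phi([E-\eps,E+\eps])\le2\eps|\langle\Phi,\Psi\rangle|\le C\eps\M .
$$
If (\ref{measure}) fails, then $\eps\M Y(1/\eps)\to\infty$ along a sequence $\eps\to0$, and in particular $\M\to\infty$. Integrating the first inequality in (\ref{two}) over $s$, we obtain for fixed $y\ge0$
$$
\Big(\frac{|F(y)|}{\M}-\frac{C}{1+y^2}\Big)_+^2\,\big(Y(1/\eps)-Y(y)\big)\le\frac{C\|F\|^2}{\M^2}\le\frac{C}{\eps\M},
$$
and similarly for $y\le0$. Thus $\limsup|F(y)|/\M\le C/t$.

The functions $F/\M$ are bounded in $H^1_{\rm loc}$. They are bounded by $Ct^\kappa$ for $|y|\le1/\eps$, and the region $|y|>1/\eps$ contributes at most $\eps^2\|F\|=o(\M)$ to $\M$. Along a subsequence, therefore, $t^{-\kappa-1}F/\M$ and $r/\M$ converge in $L^2$ to some $t^{-\kappa-1}F_*$ and $r_*$, whose norms add up to one.

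Since $|F_*|\le C/t$, the function $\Psi_*=Jf_*+r_*$ belongs to $L^2$. It is nonzero, because $f_*=0$ and $r_*=0$ would force $g_*=0$. It solves $H\Psi_*=E\Psi_*$ in the sense of distributions. By essential self-adjointness $E$ is an eigenvalue, contrary to the assumption.
\end{proof}

\section{The spectral transition}\label{s:transition}

We now use the parameters (I). Recalling that $n$ and $m$ are odd, put
$$
d_n(\nu)=\min_m|n^2+1-\nu m^2| .
$$
The dilation $(A,V)\mapsto(NA(N\,\cdot),N^2V(N\,\cdot))$ multiplies $H$ by $N^2$, up to unitary equivalence. With a suitable integer $N$ it makes all coefficients in (\ref{fields}) integers, and it does not affect the following statements.

\begin{theorem}\label{th:main}
Fix a sufficiently large $\ell$. For every $\nu\ge1$ the operator $H$ with the polynomial fields (\ref{fields}) is essentially self-adjoint on $C_0^\infty(\R^3)$ and bounded from below, and $\sigma_{\rm ess}(H)=[0,\infty)$. Its nonzero eigenvalues have finite multiplicity and can accumulate only at $0$ and $+\infty$. Moreover:
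\begin{enumerate}
\item[(a)] If $\sum_n(1+n^2d_n^2)^{-1}<\infty$, then $\sigma_{\rm ac}(H)=[0,\infty)$ and $\sigma_{\rm sc}(H)=\emptyset$.
\item[(b)] If $\liminf nd_n<\infty$, then $\sigma_{\rm sc}(H)=[0,\infty)$ and $\sigma_{\rm ac}(H)=\emptyset$.
\end{enumerate}
Case (a) occurs for almost every $\nu$, and case (b) for a dense $G_\delta$ set of $\nu$. An integer $\nu$ belongs to case (b) if it is even and $n^2-\nu m^2=-1$ has an integer solution, and to case (a) otherwise. In particular, $\nu=2$ gives singular continuous spectrum.
\end{theorem}

\begin{proof}
Since $\sqrt{n^2+1}=n+\frac1{2n}+O(n^{-3})$, we have $n^2\delta_n=\frac12nd_n(1+o(1))+O(n^{-1})$. By (\ref{mass}), for large $n$,
\begin{equation}\label{sn}
\tfrac12\beta s_n\le\int w_n\le9\beta s_n,\qquad s_n:=(1+n^2d_n^2)^{-1}.
\end{equation}

\emph{The resonances are sparse.} The $s_n$ with $d_n\ge\frac12$ are summable. Call $n$ \emph{resonant} if $d_n<\frac12$. Then $\frac12<\nu m^2-n^2<\frac32$ for the minimizing $m$, so that
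$$
m\le n+1,\qquad 0<\sqrt\nu-\frac nm<\frac{3}{4mn}.
$$
Let $n,\tilde n$ be resonant numbers in a block $[n_0,1.1\,n_0]$ with $n_0$ large. Then
$$
|n\tilde m-\tilde nm|<\tfrac34\max(\tilde m/n,\,m/\tilde n)<1 ,
$$
so the fraction $n/m$ is the same for all resonant $n$ in the block. Hence $\nu m^2-n^2=(n/n_*)^2$ with a common real $n_*>0$, and
\begin{equation}\label{cluster}
nd_n=\frac{n(n+n_*)}{n_*^2}\,|n-n_*|\ge\tfrac12|n-n_*| .
\end{equation}
The resonant $n$ of one block thus contribute at most $1+\pi$ to $\sum s_n$. The range $\theta\le\theta(y)$ is covered by at most $42\ln y+C$ blocks. By (\ref{sn}),
\begin{equation}\label{Ibound}
I(y)\le1600\,\beta\ln y+C=0.16\ln y+C\qquad(y\ge1).
\end{equation}
So (\ref{standing}) holds with the same $\kappa$ and $\ell$ for all $\nu\ge1$. The general claims follow from Propositions~\ref{p:ess} and \ref{p:measure}.

\emph{Case (a).} Here $w\in L^1$, so $Y(s)\ge cs$ with $c>0$. By (\ref{measure}), $\mathsf m_\Phi$ has a finite upper derivative at each $E>0$ which is not an eigenvalue. Its singular part is therefore carried by a countable set. Since $C_0^\infty$ is dense, $\sigma_{\rm sc}(H)=\emptyset$. The eigenvalues cannot account for the essential spectrum in $(0,\infty)$, so $\sigma_{\rm ac}(H)=[0,\infty)$.

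\emph{Case (b).} By the same reasoning and Proposition~\ref{p:ess}, it suffices to show that $\sigma_{\rm ac}(h)=\emptyset$. As $q$ is even, we may consider the Dirichlet problem on $[0,\infty)$. Let $m_\pm(y,\cdot)$ be its Weyl functions to the right and to the left of $y$. We use the theorem of Breimesser and Pearson \cite{BP00}, which holds for every locally integrable limit-point potential, in the form given to it by Remling \cite{Re07}:

\medskip
\noindent\emph{If $\tilde y_j\to\infty$ and $m_\pm(\tilde y_j,\cdot)\to m_\pm^\infty$ locally uniformly in the upper half-plane, then $m_+^\infty(E+i0)=-\overline{m_-^\infty(E+i0)}$ for almost every $E$ in the essential support of the absolutely continuous spectrum.}
\medskip

Choose $n_j\to\infty$ with $n_jd_{n_j}$ bounded, and $y_j>0$ with $\theta(y_j)=n_j$. A bounded neighbourhood of $y_j$ corresponds to $|\theta-n_j|\le Cn_j^{3/4}$. By (\ref{cluster}), the total mass of the $w_n$ with $n_j^{1/2}\le|n-n_j|\le Cn_j^{3/4}$ tends to zero. Those with $|n-n_j|<n_j^{1/2}$ are supported within $O(n_j^{-1/4})$ of $y_j$. By (\ref{sn}) and (\ref{cluster}), their total mass tends along a subsequence to some $s\in(0,\infty)$.

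It follows that on bounded neighbourhoods of $y_j$ the transfer matrices of $h$, written for $(f,f'-wf)$, converge to those of the free equation with the matching condition
$$
f(0+)=\e^sf(0-),\qquad f'(0+)=\e^{-s}f'(0-).
$$
Pick $\tilde y_j=y_j+1+o(1)$ with $w(\tilde y_j)\to0$. Since the Weyl discs of the limit problem shrink to points, $m_\pm(\tilde y_j,\cdot)$ converge to its Weyl functions at the point $1$.

At $E=k^2>0$ we have $m_+^\infty=ik$. The function $m_-^\infty$ is $-f'(1)/f(1)$ for the solution equal to $\e^{-iky}$ on the negative half-line. On the positive half-line this solution equals $\e^{-iky}\cosh s+\e^{iky}\sinh s$. As $s\ne0$, we get $m_-^\infty\ne ik$ for every $k>0$. Thus $\sigma_{\rm ac}(h)=\emptyset$.

\emph{The sets of parameters.} For $\nu$ in a bounded interval, the minimizing $m$ is comparable with $n$, and each such $m$ contributes at most $\pi/(nm^2)$ to $\int s_n\,\D\nu$. Hence $\int s_n\,\D\nu\le Cn^{-2}$, and (a) holds almost everywhere. For each $n_0$ the set $\bigcup_{n\ge n_0}\{\nu:nd_n<1\}$ is open. It is dense because it contains the numbers $(n^2+1)/m^2\ge1$ with $n\ge n_0$. This gives the $G_\delta$ set.

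If $\nu$ is an integer, so is $d_n$. Then (b) holds if $d_n=0$ infinitely often, and (a) holds otherwise. For odd $\nu$ the equation $n^2+1=\nu m^2$ has no odd solutions. For even $\nu$ all its solutions are odd, and one solution produces infinitely many through the odd powers of $n+m\sqrt\nu$.
\end{proof}

\begin{remark}
Thus $\nu=2,10,26$ lead to singular continuous spectrum, and $\nu=3,6,34$ to absolutely continuous spectrum. Note that $K$ and $\ell$ are fixed once and for all, so no information is hidden in the digits of a real coefficient.
\end{remark}

\section{Dimension of the spectral measures}\label{s:dimension}

A measure has \emph{exact dimension} $\alpha$ if it vanishes on Borel sets of Hausdorff dimension smaller than $\alpha$ and is carried by a set of dimension $\alpha$. We use the Rogers--Taylor theory in the form presented in \cite{La96}. In this section the parameters are (II).

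\begin{theorem}\label{th:dim}
For every $\alpha\in(0,1)$ there are $\nu\in(1,4)$ and $\ell$ such that the operator $H$ with the fields (\ref{fields}) is essentially self-adjoint and bounded from below, $\sigma_{\rm sc}(H)=\sigma_{\rm ess}(H)=[0,\infty)$, and every nonzero continuous spectral measure of $H$ has exact dimension $\alpha$.
\end{theorem}

\begin{proof}
Define $\eta>0$ by $\alpha=1/(1+2\eta)$, and write $\omega=\sqrt\nu$.

\emph{Choice of $\nu$.} Call $n$ \emph{close} if $\delta_n\le n^{-6}$. By (\ref{mass}), the $w_n$ with $n$ not close have summable masses. If $n$ is close, then $\omega m/n-1=\frac12n^{-5}+O(n^{-7})$ for the minimizing $m$. For two large close numbers $n<\tilde n$ we thus have $0<\omega(m/n-\tilde m/\tilde n)<n^{-5}$. The middle expression is then at least $1/(n\tilde n)$, whence
\begin{equation}\label{gapprinciple}
\tilde n>n^4 .
\end{equation}

We construct odd numbers $n_j$ and nested closed intervals $\mathcal J_j\subset(1,2)$ of length at least $n_j^{-9}$. Let $y_j>0$ be given by $\theta(y_j)=n_j$. Start from $\mathcal J_0=[\frac54,\frac74]$ and $n_0=3$. Given $\mathcal J_j$, choose in its interior a fraction $n_*/m_*$ with odd numerator and denominator, and with $m_*\le4n_j^9$. Let $(n_{j+1},m)$ be a very large odd multiple of $(n_*,m_*)$; in particular, we require $y_{j+1}\ge\e^{y_j}$. With $n=n_{j+1}$ put
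$$
\mathcal J_{j+1}=\Big\{\omega:\ n^8\big(\omega m-n-\tfrac12n^{-4}\big)\in[\zeta,\zeta+1]\Big\},\qquad \zeta^2=\frac{2n_*}{n_*+m_*}\,\frac{n}{\eta\ln y_{j+1}} .
$$
This interval has the required length and lies within $O(n^{-5})$ of $n_*/m_*$. For all its points, $n$ is close.

Suppose that $j\ge1$ and that, for some $\omega\in\mathcal J_{j+1}$, a number $\tilde n$ strictly between $n_j$ and $n$ is close. By (\ref{gapprinciple}), $n_j^4<\tilde n<n^{1/4}$. Then
$$
0<\frac{n_*}{m_*}\,\tilde m-\tilde n<\tilde n^{-4}<n_j^{-16}<\frac1{m_*},
$$
which is impossible. Hence for $\omega\in\bigcap_j\mathcal J_j$ the large close numbers are exactly the $n_j$. By (\ref{mass}), on the positive half-line,
\begin{equation}\label{barriers}
w-\sum_jw_{n_j}\in L^1,\qquad \int w_{n_j}=(\eta+o(1))\ln y_j .
\end{equation}

\emph{Lower bound.} For $y_j+1\le y\le y_{j+1}-1$ we have $I(y)=(\eta+o(1))\ln y_j$. For $y_j\le s<y_{j+1}$ this gives
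$$
Y(s)\ge y_j^{-o(1)}\max\big(y_j,\,s\,y_j^{-2\eta}\big)\ge s^{\alpha-o(1)},
$$
because $y_j^{1-\alpha}(sy_j^{-2\eta})^\alpha=s^\alpha$. Thus (\ref{standing}) holds for a suitable $\kappa$ and all large $K$, and Sec.~\ref{s:estimates} applies. By (\ref{measure}), for any $\alpha_1<\alpha$ the upper $\alpha_1$-derivative of $\mathsf m_\Phi$ is finite outside a countable set. So the continuous part of $\mathsf m_\Phi$ vanishes on sets of dimension smaller than $\alpha$.

\emph{Upper bound.} Let $\alpha<\alpha_1<1$, choose $\lambda$ with $1/\alpha_1<\lambda<1+2\eta$, and put $\eps=y_j^{-\lambda}$. Consider (\ref{eq}) with $E\in\Delta$, where the endpoints of $\Delta$ are not eigenvalues. If $K$ was chosen large enough in terms of $\eta$, then by (\ref{G}) the $L^1$ and $L^2$ norms of $G$ on $|y|>y_j/2$ are at most $C\eps^2\B$.

Let $[y^-,y^+]$ be the interval $|\theta-n_j|\le n_j^{-9}$, $y>0$, which carries $w_{n_j}$. The intervals $[y_j/2,y^-]$ and $[y^+,y^++1/\eps]$ contain no other barrier. On them, by (\ref{gronwall}), $|F|$ varies by a bounded factor up to an error $C\eps^2\B$. Since $\|F\|\le C\B$, we get
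$$
|F(y^-)|\le Cy_j^{-1/2}\B,\qquad |F(y^+)|\le C\eps^{1/2}\B .
$$
On $[y^-,y^+]$, (\ref{gronwall}) gives $|F(y)|\le C\eps^{1/2}\B\exp\int_y^{y^+}w$. Inserting this into the equation for $g$ in (\ref{system}), we obtain
$$
|g(y^+)|\le\exp\Big(-\int_{y^-}^{y^+}w\Big)|g(y^-)|+C(y^+-y^-)\eps^{1/2}\B+C\eps^2\B=o(\eps^{1/2})\B .
$$
The last step uses (\ref{barriers}) and $\lambda<1+2\eta$. Next, (\ref{system}) implies
$$
(\operatorname{Im}\bar fg)'=-k^{-1}\eps|f|^2+O(|F||G|).
$$
Integrating from $y^+$ to infinity, we find $\eps\int_{y^+}^\infty|f|^2=o(\eps)\B^2$. The same argument works for negative $y$. With $\Pi_j=1-J\mathbf 1_{\{|y|>2y_j\}}J^*$ we have therefore, uniformly in $E\in\Delta$,
\begin{equation}\label{trapped}
\|(1-\Pi_j)\Psi\|=o(\B)\qquad\text{as}\quad j\to\infty .
\end{equation}

For $\Phi_1\in L^2(\R^3)$ define the seminorm
$$
[\Phi_1]_j^2=\frac\eps\pi\int_\Delta\big\|\Pi_j(H-E-i\eps)^{-1}\Phi_1\big\|^2\,\D E .
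$$
Without $\Pi_j$ the right-hand side would tend to $\mathsf m_{\Phi_1}(\Delta)$. Hence (\ref{trapped}) gives $[\Phi]_j^2\to\mathsf m_\Phi(\Delta)$.

Suppose that the restriction of $\mathsf m_\Phi$ to $\Delta$ is not carried by a set of zero $\alpha_1$-dimensional Hausdorff measure. Then there is a Borel set $\Delta_1\subset\Delta$ such that $\Phi_1=\mathsf E_H(\Delta_1)\Phi$ is nonzero and has a uniformly $\alpha_1$-H\"older spectral measure. By \cite[Thm.~3.2]{La96} and Plancherel's theorem, every Hilbert--Schmidt operator $B$ then satisfies
\begin{equation}\label{last}
\frac\eps\pi\int_\R\big\|B(H-E-i\eps)^{-1}\Phi_1\big\|^2\,\D E\le C\eps^{\alpha_1}\|B\|_{\rm HS}^2 .
\end{equation}
By approximation, the left-hand side tends to zero for any fixed compact $B$, in particular for $(1-JJ^*)\mathsf E_H(\Delta)$.

For $0\le y\le s\le y+1$ we have
$$
f(y)=\e^{-\int_y^sw}f(s)-\int_y^s\e^{-\int_y^\tau w}(f'-wf)(\tau)\,\D\tau .
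$$
The negative part of $w$ is integrable on the positive half-line, so this identity and its mirror image give $\sup|f|\le C\|f\|_h$. Consequently $B=\mathbf 1_{\{|y|\le2y_j\}}J^*\mathsf E_H(\Delta)$ satisfies $\|B\|^2_{\rm HS}\le Cy_j$. Since $\lambda\alpha_1>1$, (\ref{last}) shows that $[\Phi_1]_j\to0$. We arrive at the contradiction
$$
\mathsf m_\Phi(\Delta)=\lim_j\,[\Phi-\Phi_1]_j^2\le\mathsf m_\Phi(\Delta)-\|\Phi_1\|^2 .
$$
Letting $\alpha_1\downarrow\alpha$, $\Delta\uparrow(0,\infty)$, and letting $\Phi$ run through a countable dense set, we see that the spectral measure of $H$ is carried by a set of dimension at most $\alpha$. In particular $\sigma_{\rm ac}(H)=\emptyset$, and the remaining claims follow from Propositions~\ref{p:ess} and \ref{p:measure}.
\end{proof}

\section{Potentials bounded from below}\label{s:bounded}

The potential (\ref{fields}) tends to $-\infty$ along the axis. Unboundedness from below cannot be avoided, as the following consequence of known results shows.

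\begin{proposition}
Let $A$ and $V$ be real polynomials on $\R^d$, with $V$ bounded from below. Then the operator (\ref{operator}) has no singular continuous spectrum.
\end{proposition}

\begin{proof}
We may assume $V\ge0$. Such an operator has compact resolvent unless $V$ and the field $\D A$ are both invariant along some direction \cite{HM88,BL06}. If there is such a direction, choose a polynomial gauge independent of the corresponding coordinate, and apply the Fourier transformation in it. This gives a direct integral of operators of the same type in dimension $d-1$, with potentials $V+(k_1-P_1)^2$, where $P_1$ is a polynomial.

A sum of nonnegative polynomials is invariant along a direction only if each summand is. The invariant directions of the fibres therefore do not depend on $k_1$, and we can repeat the step. In the end $H$ is a direct integral of operators
$$
(-i\nabla-\tilde A)^2+V+\sum_j(k_j-P_j)^2
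$$
with compact resolvent and a common form domain, depending analytically on the real parameters $k_j$. Such direct integrals have no singular continuous spectrum \cite{FS06}.
\end{proof}

\begin{remark}
The magnetic field is used in an essential way, and so is the third dimension. We do not know whether a polynomial Schr\"odinger operator can have singular continuous spectrum if $A=0$, or if $d=2$. We have also not excluded embedded eigenvalues. By Proposition~\ref{p:measure}, in Theorems~\ref{th:main}(b) and \ref{th:dim} the spectrum is purely singular continuous on the complement of a discrete subset of $(0,\infty)$.
\end{remark}

\end{document}
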